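\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{algo}{Algorithm}
\newcommand{\red}{\mathrm{red}}
\newcommand{\RR}{\mathcal{R}}

\title{Injectivity of cellular automata is undecidable on robustly connected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\begin{document}
\maketitle

\begin{abstract}
On which finitely generated groups can we decide whether a cellular automaton is
injective? The problem is undecidable in the Euclidean plane, see~\cite{kari}, and in the
hyperbolic plane, see~\cite{marg}. Both arguments force a path to fill large parts of a
plane. We show that no plane is needed: it is enough that large sets be joined by many short
paths whose endpoints can be certified. Consequently, on a group which satisfies a law and
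has its word problem in NP, injectivity and surjectivity are decidable if and only if the
group is virtually cyclic. This settles both problems for all metabelian groups, all amenable
linear groups and all torsion-free solvable groups. Both problems are also undecidable on
every infinite group of prime exponent, whatever its word problem.
\end{abstract}
{\bf Keywords}: cellular automata, reversibility, undecidability, group laws, self-simulation

\section{Introduction}

All groups in this paper are finitely generated. Let $G$ be a group and $S$ a finite
generating alphabet, closed under formal inverses. A cellular automaton on~$G$ consists of a
finite set~$Q$, words $w_1,\dots,w_m$ over~$S$ and a {\bf local} function $f:Q^m\to Q$. Its
{\bf global} function sends $c\in Q^G$ to $g\mapsto f(c(gw_1),\dots,c(gw_m))$. It is
{\bf pre-injective} if two distinct configurations which differ at finitely many places
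never have the same image. The {\bf four problems} ask, given the local function, whether
the global one is injective, bijective, surjective, or pre-injective.

Kari proved that the four problems are undecidable on~$\mathbb Z^2$, see~\cite{kari}.
Margenstern treated injectivity in the hyperbolic plane, see~\cite{marg}. The first three
problems are decidable on virtually free groups, and it is asked in~\cite{ccfs} whether this
happens on any other group. Barbieri and Bitar recently put Kari's method in a general form,
see~\cite{bb}: injectivity is undecidable if the domino problem is, provided that some tile
set has no valid cycle and forces every infinite valid path to cover arbitrarily large balls.
Such tile sets are hard to build. The domino problem is undecidable on Baumslag--Solitar
groups and on the lamplighter group, see~\cite{ak,bslamp}, but to our knowledge the
injectivity problem was open for $BS(1,2)$, for the lamplighter group and for all infinite
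groups of finite exponent.

We use a path which fills nothing. It is sparse, and it verifies a sparser path of the
same kind. This self-simulation comes from G\'acs~\cite{gacs} and from Durand, Romashchenko
and Shen~\cite{drs}. We replace their square blocks by linked lists scattered in the group.
What we need from~$G$ is a property which we call {\bf robust connectivity}. In section~2 we
define it and we establish it for three families of groups. In section~3 we construct the
path. In section~4 we derive the following theorems.

\begin{thm}\label{main}
Let $G$ be robustly connected. From a Turing machine~$M$, started on the empty tape, we can
compute a cellular automaton~$A_M$ on~$G$ which is bijective if $M$ outputs~$1$, and neither
surjective nor pre-injective if $M$ outputs~$0$. Hence the four problems are undecidable
on~$G$.
\end{thm}

\begin{thm}\label{class}
Let $G$ have its word problem in NP. Assume that $G$ satisfies a non-trivial law, or that it
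has polynomial F\o lner radius in the sense of section~$2.4$. Then each of the four problems
is decidable on~$G$ if and only if $G$ is virtually cyclic.
\end{thm}

\begin{thm}\label{burnside}
The four problems are undecidable on every infinite group of prime exponent.
\end{thm}

Note that theorem~\ref{class} covers the lamplighter group, which has asymptotic
dimension~1, see~\cite{gentimis}, and so contains no plane, even coarsely.
Theorem~\ref{burnside} covers the free Burnside groups of large prime exponent and the Tarski
monsters of prime exponent, whose proper subgroups are all finite, see~\cite{olsh}.

\section{A closer look at the connectivity of groups}

\subsection{Robustly connected groups}

Denote by $B_r$ the ball of radius~$r$ around~1 in the Cayley graph, and put $v(r)=|B_r|$.
The growth is {\bf superpolynomial} if, for each~$N$, we have $v(r)\ge r^N$ for all
large~$r$. By Gromov's theorem, in the form proved in~\cite{vdw}, this holds if and only if
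$G$ is not virtually nilpotent.

Let $\red(w)$ be the free reduction of a word~$w$. A set of {\bf certified relations} is a
language~$\RR$ in NP which contains the empty word and whose words all represent~1 in~$G$.
We write $u\equiv w$ when $\red(uw^{-1})\in\RR$. This implies that $u=w$ in~$G$, and that
$u\pi\equiv w\pi$ for every word~$\pi$. It depends only on $\red(u)$ and~$\red(w)$, and it
holds when they are equal. We do not assume that $\equiv$ is transitive.

\begin{defn}\label{robust}
The group $G$ is {\bf robustly connected} if its growth is superpolynomial and there are a
set~$\RR$ of certified relations, an integer $C\ge1$ and $\varepsilon>0$ with the following
property for all large~$r$.

Let $U$ and $U'$ be sets of words of length at most~$10r$, each representing at least
$v(r)/2$ distinct elements. Let $Z\subset G$ with $|Z|\le v(r)^\varepsilon$. Then there are
$u\in U$, $u'\in U'$ and a word~$\omega$ such that $|\omega|\le r^C$, $u\omega\equiv u'$,
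and the path from~$u$ labelled by~$\omega$ has no vertex in~$Z$.
\end{defn}

If the word problem is in NP, we take for $\RR$ all the words which represent~1. The
condition then says that a small set cannot meet all short paths between two large sets. It is
close in spirit to a lower bound on the separation profile of~\cite{bst}.

\subsection{Groups which satisfy a law}

Dru\c tu and Sapir proved that if a group satisfies a law and is not virtually cyclic, then
its asymptotic cones have no cut point, see~\cite{ds}. We need an analogue in which the
obstacle has small cardinality rather than small diameter. Every free group of finite rank
embeds in the free group of rank~2, so we may assume that the law has two variables.

\begin{lem}\label{law}
Let $G$ satisfy the law $w(x_1,x_2)$, a reduced word of length $\ell\ge1$, and put
$L=216\ell^2$. Let $r\ge1$ and let $U,U'\subset B_r$ each have at least $t$ elements. If $Z$
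meets every path of length at most~$Lr$ from $U$ to~$U'$, then $t\le(Lr|Z|)^{4\ell}$.
\end{lem}

\noindent Proof.
Put $m=36\ell$ and $\Lambda=Lr|Z|$. We may assume that $t\ge1$, so that $Z$ is not empty and
$\Lambda\ge1$. For $i\in[1..2m]$, choose $u_i\in U$ and $u'_i\in U'$ uniformly and
independently, and put $z_i=u_i^{-1}u'_i$. The word
\[
W=w(z_1\cdots z_m,\ z_{m+1}\cdots z_{2m})
\]
has $m\ell$ letters $z_i^{\pm1}$. As $w$ is reduced, any $m$ consecutive letters of~$W$ have
distinct indices. For a subword $Y$ of~$W$ and a set~$I$ of indices, let $\mu(Y,I)$ be the
maximum of the conditional probability that $Y=c$, over all $c\in G$ and all values of the
pairs $(u_i,u'_i)$, $i\in I$.

We claim, for $h\in[0..4\ell]$, that
\[
m-1\le|Y|\le m+hm/4\quad\hbox{and}\quad|I|\le8\ell-2h\quad\hbox{imply}\quad
\mu(Y,I)\le\Lambda^h/t.
\]
As $W$ always equals~1, the case $h=4\ell$, $Y=W$, $I=\emptyset$ gives the lemma.

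If $|Y|\le m$, some index outside~$I$ occurs exactly once in~$Y$, and so $\mu(Y,I)\le1/t$.
This includes the case $h=0$. Now let $|Y|>m$, and assume the claim for~$h-1$. The $9\ell$
letters of~$Y$ in positions $m/4+1$ to~$m/2$ have distinct indices. Pick one whose index~$j$
is not in~$I$. Exchanging the roles of $U$ and~$U'$ if that letter is~$z_j^{-1}$, write
$Y=Y_1u^{-1}u'Y_2$ with $u=u_j$ and $u'=u'_j$. Note that $j$ does not occur in~$Y_1$ and that
$|Y_2|\le|Y|-m/4$.

Fix the pairs indexed by~$I$, and fix $c$, which we may take of length at most $2r|Y|$. Fix
also a geodesic word for each element of~$G$. Consider the following segments:
\begin{itemize}
\item[$(i)$] from $u$, one segment for each letter of $Y_1^{-1}$, ending at $uY_1^{-1}$;
\item[$(ii)$] from $uY_1^{-1}$, the segment labelled by the word of~$c$;
\item[$(iii)$] from $u'$, one segment for each letter of~$Y_2$, ending at $u'Y_2$.
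\end{itemize}
If $Y=c$, then $uY_1^{-1}c=u'Y_2$. The segments then form a path from $u$ to~$u'$ of length at
most $4r|Y|\le Lr$, and so one of them meets~$Z$.

Given the label of a segment, its starting point takes each value with probability at most
$\Lambda^{h-1}/t$. Indeed, in cases $(i)$ and~$(ii)$ the label and the other factors are
independent of~$u$, which gives the bound~$1/t$. In case~$(iii)$ the starting point is $u'P$,
where $P$ is a prefix of~$Y_2$, and the label is given by the next letter $z_i^{\pm1}$. If $j$
does not occur in $Pz_i^{\pm1}$, we get $1/t$ again. Otherwise $|P|\ge m-1$. Conditioning on
the pairs of indices $i$ and~$j$, we get the bound $\mu(P,I\cup\{i,j\})$, to which the
induction hypothesis applies.

Segment~$(ii)$ has at most $3r|Y|$ vertices, and each of the others has at most~$3r$. The
probability that $Y=c$ is therefore at most $6r|Y||Z|\Lambda^{h-1}/t\le\Lambda^h/t$. \qed

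\begin{cor}\label{lawrobust}
A group of superpolynomial growth which satisfies a law and has its word problem in NP is
robustly connected.
\end{cor}

\noindent Proof.
Take $C=2$ and $\varepsilon=1/(8\ell)$, and apply lemma~\ref{law} with radius~$10r$. For
large~$r$ we have $10Lr\le r^2$ and $(10Lr\,v(r)^\varepsilon)^{4\ell}<v(r)/2$. \qed

\subsection{Groups of prime exponent}

In this case the instances of the law provide all the relations we need.

\begin{lem}\label{prime}
An infinite group of prime exponent~$p$ is robustly connected.
\end{lem}

\noindent Proof.
A virtually nilpotent torsion group is finite, so the growth is superpolynomial. Let $\RR$ be
the set of reduced words which are $p$-th powers in the free group. It is recognized in
polynomial time.

Given $U$, $U'$ and~$Z$, keep in each of $U$ and~$U'$ exactly $t=\lceil v(r)/2\rceil$ words
with distinct values. Choose $u$ and~$u'$ among them, uniformly and independently, and put
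$\omega=(u'^{-1}u)^{p-1}$. Then $u\omega u'^{-1}=y^p$ with $y=uu'^{-1}$, and so
$u\omega\equiv u'$. The path from $u$ labelled by~$\omega$ is the union of the paths from
$y^j$ labelled by $u$ and by~$u'$, for $j\in[1..p-1]$.

For these~$j$, the map $g\mapsto g^j$ is a bijection of~$G$. Hence, given $u$, or given~$u'$,
the element $y^j$ takes each value with probability at most~$1/t$. The path meets~$Z$ with
probability at most $2p(10r+1)|Z|/t$. With $\varepsilon=1/2$ this is less than~1 for
large~$r$, and $|\omega|\le20pr\le r^2$. \qed

\subsection{Groups with F\o lner sets of small radius}

Say that $G$ has {\bf polynomial F\o lner radius} if there is an integer~$d$ such that, for
all large~$n$, some non-empty $F\subset B_{n^d}$ satisfies $|F\setminus sF|\le|F|/n$ for all
$s\in S$.

This holds if $v(r)\le\exp(r^\beta)$ for some $\beta<1$ and all large~$r$. Indeed, choose $d$
with $d-1>d\beta$. As $(1+1/n)^{n^d}\ge2^{n^{d-1}}$, for large~$n$ some $R<n^d$ satisfies
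$v(R+1)\le(1+1/n)v(R)$, and we take $F=B_R$.

\begin{lem}\label{folner}
A group of superpolynomial growth which has polynomial F\o lner radius and its word problem
in NP is robustly connected.
\end{lem}

\noindent Proof.
Take the set $F$ for $n=40r$. For $u\in B_{10r}$ we have $|F\setminus uF|\le|F|/4$. Choose $u$
and~$u'$ as in the previous proof, then choose $y$ uniformly in $uF\cap u'F$. This set has at
least $|F|/2$ elements. Join $u$ and~$u'$ to~$y$ by fixed geodesic words for $u^{-1}y$
and~$u'^{-1}y$, which belong to~$F$.

The pair $(u,u^{-1}y)$ takes each value with probability at most $2/(t|F|)$. For each value of
$u^{-1}y$, at most $(n^d+1)|Z|$ values of~$u$ make the first path meet~$Z$. The same holds for
the second path. Their union meets~$Z$ with probability at most $4(n^d+1)|Z|/t$, and its length
is at most~$2n^d$. Thus $\varepsilon=1/2$ and $C=d+1$ are suitable. \qed

\section{A self-simulating path}

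In this section $G$ is robustly connected. We fix $\RR$, $C$ and~$\varepsilon$, and we may
assume that $\varepsilon\le1/5$.

\subsection{The lists and the checker}

Fix a finite alphabet~$\Sigma$ containing $S$, digits and separators. A {\bf labelling} is a
map $x:G\to\Sigma^*$. For the moment, the labels have unbounded length. We use two disjoint
kinds of non-empty labels, each written as a sequence of separated fields.

A {\bf link} is a pair $(\sigma,w)$ made of the code of a symbol and a word over~$S$.

A {\bf walker} is a tuple $(e,M,k,n,p,a,f,q)$. Here $e$ and~$M$ are codes of Turing machines
and $k$, written in unary, is the {\bf generation}. The words $n$, $p$ and~$a$ over~$S$ are the
{\bf step}, the {\bf probe} and the {\bf address}. The {\bf fuel}~$f$ is a non-negative
integer written in binary, and $q$ is a state of the checker defined below.

Given $g\in G$, put $g_0=g$ and, as long as $x(g_i)$ is a link $(\sigma_i,w_i)$, put
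$g_{i+1}=g_iw_i$. We call $\sigma_0\sigma_1\cdots$ the {\bf list} at~$g$. If it begins with a
string over~$\Sigma$ followed by the end mark $\dashv\ \notin\Sigma$, let $x'(g)$ be that
string. Otherwise, let $x'(g)$ be empty. This defines the {\bf decoded} labelling~$x'$.

The machine~$e$ is deterministic, with a single one-way infinite tape, and its initial state is
not accepting. We write its configurations as rows padded with blanks, the state being attached
to the scanned symbol. Rows are separated by~$\#$, and a head which moves onto~$\#$ is lost.
Each symbol is then a function~$\Phi_e$ of the three symbols above it. A {\bf tableau} for an
input is a sequence $\tau_0\tau_1\cdots$ such that, for some~$T$, we have $\tau_0=\tau_T=\#$,
the string $\tau_1\cdots\tau_{T-1}$ is an initial row for this input, and
\begin{equation}\label{rec}
\tau_{T+i}=\Phi_e(\tau_{i-1},\tau_i,\tau_{i+1})\qquad(i\ge1),
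\end{equation}
the sequence ending at the first occurrence of the accepting state. An input has a tableau if
and only if $e$ accepts it. It then has one whose length is quadratic in the running time plus
the length of the input.

The {\bf checker} has parameters $(e,M,k)$. It stores two words $\nu$ and~$\kappa$, which never
change, and five words $h_1,\dots,h_5$, its {\bf heads}. A state is {\bf initial} if the
control is at the beginning of the algorithm below, $h_1$ is empty, $h_2=\nu$, $h_3=\kappa$ and
$h_4=h_5$. At each step the checker {\bf queries} one head~$h$, determined by its state, and
receives a string. If this string is a link $(\sigma,w)$, the checker reads~$\sigma$ and
replaces $h$ by $\red(hw)$. Otherwise it rejects.

\begin{algo}\label{checker}
The checker. It rejects as soon as a test fails.
\end{algo}
\hrule
\begin{enumerate}
\item With $h_1$, $h_2$ and~$h_3$ in turn, read three strings $\lambda_1$, $\lambda_2$,
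$\lambda_3$ over~$\Sigma$, each up to the first~$\dashv$. Test that $\lambda_1$ begins like a
walker whose first five fields are $e,M,k+1,\nu,\kappa$.
\item Meanwhile, advance $h_4$ and compare symbol by symbol. Test that its list begins
with~$\#$, then an initial row of~$e$ for an input $\lambda_1\$\lambda_2\$\lambda_3\$y$ with
$y\in\Sigma^*$, then~$\#$.
\item Now $h_4$ is one row ahead of~$h_5$. Advance them together and test~(\ref{rec}). Accept
when $h_4$ has read the accepting state.
\end{enumerate}
\hrule
\medskip

The strings $\lambda_i$ are not stored. Besides its seven words, a state holds only a position
in the five tested fields, a bounded number of symbols and a finite control. One step can be
computed in polynomial time.

The checker {\bf runs at} $\gamma\in G$ in~$x$ if the answer to each query~$h$ is
$x(\gamma h)$. Its heads then follow the lists at $\gamma$, $\gamma\nu$, $\gamma\kappa$ and
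$\gamma h_4$. So, if a run at~$\gamma$ from an initial state accepts, the three strings it has
read are $x'(\gamma)$, $x'(\gamma\nu)$ and $x'(\gamma\kappa)$, and $e$ accepts
$x'(\gamma)\$x'(\gamma\nu)\$x'(\gamma\kappa)\$y$ for some~$y$.

\subsection{The rules of the path}

We define a predicate $V(\lambda_1,\lambda_2,\lambda_3)$ on strings. It requires that
$\lambda_1$ be a walker $(e,M,k,n,p,a,f,q)$, that $M$ not output~1 within $k$ steps, and that
one of the following rules apply. In the last three rules, $\lambda_2$ must be a walker with
the same $e$, $M$ and~$k$. We denote its address, fuel and state by $a^*$, $f^*$ and~$q^*$, and
we denote by~$h$ the head queried in state~$q$.

\begin{description}
\item[Stop.] $M$ outputs 0 within $k$ steps, and $n$ and~$p$ are empty.
\item[Move.] $f^*=f-1$, $an\equiv a^*$ and $q^*=q$.
\item[Query.] $f^*=f-1$, $an\equiv a^*$, $ap\equiv h$, and the answer~$\lambda_3$ takes the
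checker from $q$ to~$q^*$.
\item[Restart.] $ap\equiv h$, the answer~$\lambda_3$ makes the checker accept from~$q$, the
state $q^*$ is initial, and $an\equiv\nu a^*$, where $\nu$ is the word stored in~$q$.
\end{description}

As $\RR$ is in NP, so is~$V$. Fix a machine~$E$, of the type described above, which runs in
polynomial time and has the following property: $V(\lambda_1,\lambda_2,\lambda_3)$ holds if and
only if $E$ accepts $\lambda_1\$\lambda_2\$\lambda_3\$y$ for some~$y$, and then $y$ can be taken
of polynomial length. There is no circularity, because $V$ treats $e$ as data. From now on we
take $e=E$, and we fix~$M$.

An element~$g$ is {\bf $k$-valid} in~$x$ if $x(g)$ is a walker $(E,M,k,n,p,\dots)$ and
$V(x(g),x(gn),x(gp))$ holds. Its {\bf successor} is~$gn$. A {\bf $k$-path} is an infinite
sequence of $k$-valid elements, each followed by its successor. Repetitions are allowed.

\subsection{From the generation $k$ to the generation $k+1$}

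\begin{lem}\label{sound}
If $M$ outputs~$1$, no labelling has a $0$-path.
\end{lem}

\noindent Proof.
For large~$k$ nothing is $k$-valid. So it is enough to show that if $x$ has a $k$-path, then
$x'$ has a $(k+1)$-path.

Choose a rule which applies at each element of the $k$-path. It is never Stop. As Move and
Query decrease the fuel, Restart is used infinitely often. Call $ga^{-1}$ the {\bf origin} of
an element~$g$ with address~$a$. Move and Query preserve the origin, and Restart changes it
from $\gamma$ to~$\gamma\nu$.

Consider the part of the path which begins just after a Restart and ends with the next one.
Let $\gamma$ be its origin. Its first state is initial. At each query we have
$gp=\gamma ap=\gamma h$, so the answer is $x(\gamma h)$. This part of the path therefore
carries an accepting run of the checker at~$\gamma$. It follows that
$V(x'(\gamma),x'(\gamma\nu),x'(\gamma\kappa))$ holds and that $x'(\gamma)$ is a walker
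$(E,M,k+1,\nu,\kappa,\dots)$. Hence $\gamma$ is $(k+1)$-valid in~$x'$, and its successor
$\gamma\nu$ is the next origin. The successive origins form a $(k+1)$-path. \qed

\subsection{The scales and the heavy sets}

We turn to the existence of paths. Put $D=C+1$. Choose an integer~$A$ with the following
property for all $R\ge2$: for three labels of length at most $R^{D+1}$ which satisfy~$V$, there
is a tableau such that the lengths of the three labels with their end marks, plus twice the
length of the tableau, add up to at most~$R^A$. We also take $A\ge D+2$. Fix an integer
$N\ge(A+2D+2)/\varepsilon$. These constants do not depend on~$M$.

\begin{lem}\label{scales}
For every large integer~$s$ there are integers $r_0<r_1<\cdots$ such that $r_0\in\{s,s^N\}$
and, for all~$k$,
\begin{equation}\label{sc}
r_{k+1}^N\le v(r_k),\qquad v(r_k^N)^N\le v(r_{k+1}).
\end{equation}
\end{lem}

\noindent Proof.
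Put $b(s)=\lfloor v(s)^{1/N^2}\rfloor$. As the growth is superpolynomial, for all large~$s$ we
have $b(s)\ge s^{N^2}$ and $v(b(s))\ge(b(s)+1)^{N^4}\ge v(s)^{N^2}$. Call $s$ good if
$v(s^N)^N\le v(b(s))$. If $s$ is not good, then $v(s^{N^2})\le v(b(s))<v(s^N)^N$, whence
\[
v(s^{N^2})^N<v(s^N)^{N^2}\le v(b(s^N)),
\]
and $s^N$ is good. Choose $r_0$ good in $\{s,s^N\}$, and $r_{k+1}$ good in
$\{b(r_k),b(r_k)^N\}$. Both inequalities follow. \qed
\medskip

We take $s=\max(s_0,|M|)$. The constant~$s_0$, independent of~$M$, is chosen so large that
definition~\ref{robust}, lemma~\ref{scales} and the estimates stated below for large radii hold
from~$s_0$ on. Put $\rho_0=0$ and $\rho_{k+1}=8r_k^D$. By~(\ref{sc}),
\begin{equation}\label{rho}
\rho_k\le r_k,\qquad v(\rho_k)\le v(r_k)^{1/N}.
\end{equation}

Fix a geodesic word $t_y$ for each $y\in G$. Consider the $v(r_k)$ paths from~1 labelled by
$t_y$, for $y\in B_{r_k}$. The {\bf heavy set} $H_k$ consists of the elements which lie on at
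least $v(r_k)^{1-\varepsilon}/2$ of these paths. Each path has at most $r_k+1$ vertices, so
\[
1\in H_k\subset B_{r_k},\qquad |H_k|\le2(r_k+1)v(r_k)^\varepsilon.
\]
A family $(g_i)$ is {\bf $k$-spaced} if the sets $g_iH_k$ are at distance greater
than~$\rho_k$ from one another. Its members are then distinct.

\begin{lem}\label{place}
Let $(g_i)$ be a finite $k$-spaced family and let $(y_j)$ be any finite family. Assume that
every ball of radius~$5r_k$ contains at most $v(r_k)^\varepsilon$ members of the two families,
counted with multiplicity. Then there are words $\pi_j$ of length at most~$r_k$ such that the
$g_i$ and the $y_j\pi_j$ together form a $k$-spaced family.
\end{lem}

\noindent Proof.
Choose the $\pi_j$ one after the other. The element $y_j\pi$ conflicts with an element~$g$
already placed if $y_j\pi hz=gh'$ for some $h,h'\in H_k$ and $z\in B_{\rho_k}$. Then $g$ is
within distance~$4r_k$ of~$y_j$, which leaves at most $v(r_k)^\varepsilon$ possibilities
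for~$g$. The number of excluded $\pi\in B_{r_k}$ is at most
\[
v(r_k)^\varepsilon|H_k|^2v(\rho_k)\le4(r_k+1)^2v(r_k)^{4\varepsilon}<v(r_k),
\]
as $\varepsilon\le1/5$ and $r_k$ is large. \qed

\subsection{From the generation $k+1$ to the generation $k$}

Call {\bf cell} an element with a non-empty label. A {\bf layout} of the generation~$k$ is a
labelling with finitely many cells such that:
\begin{itemize}
\item[$(a)$] the walkers are $k$-valid and form one cycle under the successor map, and the
other cells are links;
\item[$(b)$] the labels have length at most $r_{k+1}^{D+1}$, and the steps and probes have
length at most~$3r_k$;
\item[$(c)$] the entries of the triples $(g,gn,gp)$, for $g$ on the cycle, are cells, and each
cell occurs at most three times in all among these entries;
\item[$(d)$] every ball of radius $3r_k^D$ contains at most $8r_{k+1}^D$ cells;
\item[$(e)$] the cells are $k$-spaced.
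\end{itemize}

\begin{lem}\label{complete}
If $M$ outputs~$0$, there is a layout of the generation~$0$.
\end{lem}

\noindent Proof.
If $M$ outputs 0 within $J$ steps, a single walker to which Stop applies, with empty words and
no fuel, is a layout of the generation~$J$. So it is enough to turn a layout of the
generation~$k+1$ into a layout of the generation~$k$.

Call the cells of the given layout {\bf old}. Put $r=r_{k+1}$, $R=r_{k+2}$, $\rho=\rho_{k+1}$
and $H=H_{k+1}$. Old labels have length at most~$R^{D+1}$, old steps and probes have length at
most~$3r$, and every ball of radius~$3r^D$ contains at most $8R^D$ old cells. By (\ref{sc}),
(\ref{rho}) and the choice of~$N$,
\begin{equation}\label{budget}
8R^D\cdot R^A\cdot r^D\cdot v(\rho)\le R^{A+2D+1}v(r)^{1/N}\le v(r)^\varepsilon.
\end{equation}

\medskip\noindent\underline{The lists}\medskip

To each old cell~$\gamma$ we attach a list which spells its label followed by~$\dashv$. The
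first link of this list will be at $\gamma$ itself. If $\gamma$ is a walker, with step~$\nu$
and probe~$\kappa$, we attach a second list. It spells a tableau which proves~$V$ for the old
labels of $\gamma$, $\gamma\nu$ and~$\gamma\kappa$. At most $R^A$ links are attached
to~$\gamma$.

Apply lemma~\ref{place} at the scale $k+1$. The $g_i$ are the old cells, and the $y_j$ consist
of one copy of~$\gamma$ for each further link attached to~$\gamma$. The hypothesis holds
by~(\ref{budget}). We obtain a $(k+1)$-spaced family of {\bf list cells}. Those of one list are
of the form $\gamma u_0,\gamma u_1,\dots$ with $|u_i|\le r$, and $u_0$ is empty for the list of
the label. We give $\gamma u_i$ the link $(\sigma_i,u_i^{-1}u_{i+1})$, where $\sigma_i$ is the
required symbol. The last link has the empty word.

For each old walker~$\gamma$, run the checker at~$\gamma$ with its words $\nu$ and~$\kappa$, and
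with $h_4=h_5$ pointing at the first cell of its tableau. This run accepts after at most $R^A$
queries. Its heads always have length at most~$4r$, since they are freely equal to words $u_i$,
$\nu u_i$ or~$\kappa u_i$. Arrange the runs in the order of the old cycle. We get a cyclic
sequence of queries. A cell of a tableau is queried at most twice. By~$(c)$, any other list
cell is queried at most three times.

\medskip\noindent\underline{The routes}\medskip

Consider a query of the run at~$\gamma$, and let $\beta$ be its head. We define a word~$\alpha$
such that $\gamma\alpha$ is the cell of the previous query. Let $\beta_-$ be the head of that
query. If it belongs to the same run, put $\alpha=\beta_-$. If it ends the preceding run, put
$\alpha=\nu_-^{-1}\beta_-$, where $\nu_-$ is the step of the preceding old walker. In both cases
$|\alpha|\le7r$.

We now choose, one query after the other, a {\bf route} from $\gamma\alpha$ to~$\gamma\beta$.
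It will have length at most $2r+r^C$. As $r$ is large, it will have at most $r^D$ vertices, all
within distance~$r^D$ of~$\gamma$.

Let $Z$ be the set of elements which are within distance~$r^D$ of~$\gamma$ and within
distance~$\rho$ of an earlier route. Only the runs at old cells within distance~$3r^D$
of~$\gamma$ contribute to~$Z$. Hence $|Z|\le v(r)^\varepsilon$ by~(\ref{budget}).

Let $U$ be the set of words $\alpha t_y$, with $y\in B_r$, such that the path from
$\gamma\alpha$ labelled by~$t_y$ avoids $Z\setminus\gamma\alpha H$. By the definition of~$H$,
each element of $Z\setminus\gamma\alpha H$ excludes fewer than $v(r)^{1-\varepsilon}/2$ values
of~$y$. So $U$ represents at least $v(r)/2$ elements. Define $U'$ in the same way from~$\beta$.
Definition~\ref{robust}, applied to $U$, $U'$ and~$\gamma^{-1}Z$, gives $\alpha t_y\in U$,
$\beta t_{y'}\in U'$ and a word~$\omega$. The route is the path from $\gamma\alpha$ labelled by
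$\theta=t_y\omega t_{y'}^{-1}$. It satisfies
\begin{equation}\label{route}
\alpha\theta\equiv\beta.
\end{equation}
Each of its vertices either belongs to $\gamma\alpha H\cup\gamma\beta H$, or is at distance
greater than~$\rho$ from all earlier routes.

Let $X\subset G$ have diameter at most~$\rho$. At most one route has a vertex of the second kind
in~$X$. Moreover, $X$ meets $cH$ for at most one list cell~$c$, and $c$ is an end of at most six
routes. So $X$ meets at most seven routes, and it contains at most one list cell. Counting the
vertices of routes with multiplicity, we obtain:
\begin{equation}\label{sparse}
X\hbox{ contains at most $8r^D$ list cells and vertices of routes.}
\end{equation}

\medskip\noindent\underline{The walkers}\medskip

Apply lemma~\ref{place} at the scale~$k$. This time the $g_i$ are the list cells and the $y_j$
are the vertices of the routes, with multiplicity. The list cells are more than $\rho$ apart, so
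they are $k$-spaced. The other hypothesis follows from~(\ref{sparse}), since $10r_k\le\rho$ and
$8r^D\le v(r_k)^\varepsilon$. We put a walker of the generation~$k$ at each of the displaced
vertices.

Take a route, with $\theta=s_1\cdots s_m$ and displacements $\pi_0,\dots,\pi_m$. Its $j$-th
walker has the address $a_j=\alpha s_1\cdots s_j\pi_j$ and stands at $\gamma a_j$. Its state is
that of the checker just before the query. Its fuel is the number of walkers which come after it
in the same run.

For $j<m$, the step is $\pi_j^{-1}s_{j+1}\pi_{j+1}$ and the probe is empty. Then Move applies.

For $j=m$, the probe is $p=\pi_m^{-1}$ and the step is $n=\pi_m^{-1}\pi^*$, where $\pi^*$ is the
first displacement of the next route. By~(\ref{route}), we have $a_mp\equiv\beta$ and
$a_mn\equiv\beta\pi^*$. If the run continues, the next address is $\beta\pi^*$, and Query
applies. If the run ends, the next address is $\nu^{-1}\beta\pi^*$, and Restart applies.

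All elements other than list cells and walkers receive the empty label. We have proved $(a)$
and~$(e)$. For~$(c)$, a walker occurs once as~$g$, once as~$gn$ and at most once as~$gp$, while
a list cell occurs once for each time it is queried. For~$(d)$, the walkers in a ball of radius
$3r_k^D$ come from vertices in the concentric ball of radius~$4r_k^D$, to which (\ref{sparse})
applies.

It remains to check~$(b)$. The steps and probes have length at most $2r_k+1$. The addresses have
length~$O(r^D)$. The links and the states of the checker have length~$O(r)$, and both $k$
and~$|M|$ are at most~$r$. The fuel is at most $R^Ar^D\le v(r)$, so it has $O(r)$ digits. The
implied constants depend on neither $M$ nor~$k$. As $r\ge s_0$, all labels have length at
most~$r^{D+1}$. \qed

\section{About the global function of a cellular automaton on a group}

\subsection{Proof of the main theorem}

We use the automaton of~\cite{kari}, which adds bits along a path. Put
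$\ell=(|S|+1)^{s^N}$, where $s=\max(s_0,|M|)$. By~(\ref{sc}), the labels of a layout of the
generation~0 have length at most $r_1^{D+1}\le v(r_0)\le\ell$.

A state of~$A_M$ is a string over~$\Sigma$ of length at most~$\ell$, together with a bit. A
configuration is thus a pair $(x,\xi)$, where $x$ is a labelling and $\xi:G\to\mathbb Z/2$. The
automaton leaves $x$ unchanged. If $g$ is 0-valid, with successor~$gn$, it replaces $\xi(g)$ by
$\xi(g)+\xi(gn)$. Otherwise it leaves $\xi(g)$ unchanged. The neighbourhood consists of all
words of length at most~$\ell$. As $V$ is decidable, the local function can be computed
from~$M$. Note that we never have to compute the scales~$r_k$.

Assume that $M$ outputs~1, and fix~$x$. By lemma~\ref{sound}, the successors
$g=g_0,g_1,\dots$ of any element reach an element~$g_m$ which is not 0-valid. Hence
$(x,\eta)$ has exactly one preimage, given by $\xi(g)=\eta(g_0)+\cdots+\eta(g_m)$. So $A_M$ is
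bijective.

Assume that $M$ outputs~0, and let $x$ be the layout given by lemma~\ref{complete}. Its
0-valid elements are exactly those of a finite cycle. If $\xi$ is the indicator function of this
cycle, then $(x,\xi)$ and~$(x,0)$ have the same image. So $A_M$ is not pre-injective. In any
image with labelling~$x$, the bits on the cycle add up to~0. So $A_M$ is not surjective.

No decidable set contains all the machines which output~1 and none of those which output~0. This
proves theorem~\ref{main}. \qed

\subsection{The classification}

Theorem~\ref{burnside} follows from theorem~\ref{main} and lemma~\ref{prime}.

Before proving theorem~\ref{class}, note that an automaton on a subgroup also defines one on the
whole group, which acts on each coset separately. Each of the four properties holds for one of
these automata if and only if it holds for the other. So undecidability passes from a subgroup
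to the group.

Let $G$ be as in theorem~\ref{class}. If $G$ is not virtually nilpotent, it is robustly
connected by corollary~\ref{lawrobust} or lemma~\ref{folner}, and theorem~\ref{main} applies.
If $G$ is virtually nilpotent but not virtually cyclic, it contains~$\mathbb Z^2$, and we
use~\cite{kari}. If $G$ is virtually cyclic, injectivity, bijectivity and surjectivity are
decidable by~\cite{ccfs}. So is pre-injectivity, which is equivalent to surjectivity on amenable
groups, see~\cite{cms}. \qed

\begin{cor}\label{examples}
Let $G$ be metabelian, or amenable and linear over a field, or solvable and virtually
torsion-free. Each of the four problems is decidable on~$G$ if and only if $G$ is virtually
cyclic.
\end{cor}

\noindent Proof.
The word problem of a linear group is solvable in logarithmic space, see~\cite{lz,simon}. A
metabelian group embeds in a finite product of linear groups, see~\cite{wehr}. An amenable
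linear group is virtually solvable, see~\cite{tits}, and so it satisfies a law. In the first two
cases, theorem~\ref{class} therefore applies.

In the third case, we may assume that $G$ is non-trivial, torsion-free and contains
no~$\mathbb Z^2$. It has a non-trivial abelian normal subgroup~$K$, necessarily of rank~1. Let
$K_1$ be the centralizer of~$K$. Every element of~$K_1$ has a power in~$K$, so the solvable
group $K_1/K$ is locally finite. By Schur's theorem, the derived subgroup of~$K_1$ is locally
finite, hence trivial. Finally, $G/K_1$ embeds in the automorphism group of~$K$, which is
abelian. So $G$ is metabelian. \qed
\medskip

Theorem~\ref{class} also applies to the first Grigorchuk group. Its word problem is solvable in
polynomial time and its growth is at most $\exp(r^\beta)$ for some $\beta<1$,
see~\cite{grig}.

\section{Conclusion}

The plane-filling paths of~\cite{kari,marg} can be replaced by a sparse path whenever the group
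offers enough short detours. This answers the question of~\cite{ccfs} in the negative within
the classes of theorems~\ref{class} and~\ref{burnside}.

We do not settle that question for all groups. In the hyperbolic plane, a detour around a ball
has exponential length, so our theorem complements that of~\cite{marg} and does not contain it.
Moreover, Bartholdi and Salo constructed a group which is not virtually free and on which the
existence of an infinite valid path of tiles is decidable, see~\cite{bssnake}. So any method
based on paths needs some hypothesis. We do not know whether injectivity is undecidable on every
finitely presented group which is not virtually free, nor whether the assumption on the word
problem can be removed from theorem~\ref{class}.

\end{document}
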